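\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title{On functions with a singular locus of arbitrary dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
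For a germ $f:(\C^{n+1},0)\to(\C,0)$ singular along a curve, Barlet proved that, off the origin, the Brieskorn sheaf of degree $n$ is a local system of geometric $(a,b)$-modules and that of degree $n+1$ has the analytic continuation property. For a reduced germ whose singular locus has any codimension $c$, we prove these statements in degrees $c$ and $c+1$ along every stratum. We also prove generic versions in all degrees. Polynomial counterexamples then determine exactly the degrees in which the stratified statements hold. In particular, Brieskorn sheaves modulo torsion need not be constructible.

\bigskip
AMS Classification (2020): 32S25, 32S40, 32S60.

\tableofcontents

\section{Introduction.}

\subsection{The local study along the strata of $S$.}

Let $f$ be a reduced germ of holomorphic function vanishing at $0\in\C^{n+1}$, represented on a small neighbourhood $X$. Put $Y=f^{-1}(0)$ and $S=\{df=0\}\subset Y$. We assume $0\in S$ and write
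$$s=\dim S,\qquad c=n+1-s\ \ge 2 .$$
Let $\hH^k$ be the $k$-th cohomology sheaf of the complex $(\hat K^\bullet,d)$, where $\hat K^\bullet$ is the kernel of $df\wedge$ on the $f$-adic completion of $\Omega_X^\bullet$. It carries the operations $a[\omega]=[f\omega]$ and $b[d\xi]=[df\wedge\xi]$, with $ab-ba=b^2$. Apart from the constant sheaf $\hH^1$, only the degrees $c\le k\le n+1$ occur, and these sheaves are supported in $S$.

An $(a,b)$-module is a finite free $\C[[b]]$-module with a continuous operator $a$ satisfying this relation. It is \emph{geometric} if it embeds in an $(a,b)$-module $E$ such that $aE\subset bE$ and $b^{-1}a$ has positive rational eigenvalues on $E/bE$.

For a submanifold $Z\subset S$ we consider two properties of $\hH^k$.
\begin{itemize}
\item[(LS)] The quotient of $\hH^k|_Z$ by its $b$-torsion is a local system of geometric $(a,b)$-modules.
\item[(PA)] A section of $\hH^k|_Z$ over a connected open subset of $Z$ is zero as soon as one of its germs is zero.
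\end{itemize}
When $s=1$, the main theorem of Barlet [B.07, th.~1.1.2] says that on $S\setminus\{0\}$ the sheaf $\hH^n$ is torsion free and satisfies (LS), while $\hH^{n+1}$ satisfies (PA). We determine what remains true for arbitrary $s$.

Let $\Psi^j$ be the $j$-th vanishing cycle sheaf, whose stalks are the reduced cohomology groups of the Milnor fibres. Call a complex analytic Whitney stratification of $S$ \emph{adapted} if all the $\Psi^j$ are locally constant on its strata. Such stratifications always exist.

\begin{thm}\label{A}
On every stratum of every adapted stratification:
\begin{enumerate}
\item $\hH^c$ is a local system of geometric $(a,b)$-modules;
\item $\hH^{c+1}$ satisfies {\rm(PA)}.
\end{enumerate}
\end{thm}

For $s=1$ this is Barlet's theorem. For $s\ge2$ it also covers the strata along which the transversal singularity is not isolated. At general points of $S$ there is no restriction on the degree.

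\begin{thm}\label{B}
For $X$ small enough, there is a nowhere dense closed analytic subset $S'\subset S$ such that $S^*=S\setminus S'$ is smooth and every $\hH^k$ satisfies {\rm(LS)} and {\rm(PA)} on $S^*$.
\end{thm}

One would like to complete $S^*$ to a stratification on which both properties hold in all degrees. This is impossible, however fine the strata.

\begin{thm}\label{C}
Let $c\ge2$, $s\ge2$ and $n+1=c+s$. There are polynomials $f_1,f_2$ on $\C^{n+1}$, with singular loci of dimension $s$ at $0$, having the following properties for every locally finite subanalytic stratification of the singular locus near $0$.
\begin{enumerate}
\item For $f_1$, there is a stratum on which $\hH^k$ violates {\rm(PA)} for all $k\in[c+2,n+1]$.
\item For $f_2$, there is a stratum on which $\hH^k$ modulo torsion fails to be locally constant for all $k\in[c+1,n]$.
\end{enumerate}
Moreover $f_1$ is a $\mu$-constant family of isolated singularities along its singular locus, which is smooth.
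\end{thm}

The closest earlier work for arbitrary $s$ is that of Barlet and Saito [BS.07], on which we rely. They prove that the torsion has locally bounded order and that the stalks modulo torsion are lattices in a constructible Gauss--Manin system. They obtain constructibility of the Brieskorn sheaves themselves when $f$ is analytically trivial along a stratification (their th.~3.3). Constructibility modulo torsion in all degrees is stated in [Sa.22, Lemma~9.5.6] for the closely related formal twisted de Rham complex. We do not use that statement, and Theorem~\ref{C} shows that its counterpart for $\hH^k$ is false.

\subsection{Some consequences.}

\begin{cor}
Fix $c\ge2$, $s\ge1$ and $k\in[c,c+s]$, and consider all germs with these values of $c$ and $s$.
\begin{enumerate}
\item Each of them has a stratification along which $\hH^k$ satisfies {\rm(LS)} if and only if $k=c$ or $k=c+s$.
\item Each of them has a stratification along which $\hH^k$ satisfies {\rm(PA)} if and only if $k\le c+1$.
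\end{enumerate}
\end{cor}

The only case not covered by Theorems \ref{A} and \ref{C} is (LS) for $k=n+1$. It follows from section 2.1, because $\Psi^n$ has discrete support.

We also extend the first two assertions of the finiteness theorem [B.07, th.~1.2.2]. As there, a module is called \emph{regular geometric} if it is finite over $\C[[b]]$ and its quotient by the $b$-torsion is geometric.

\begin{cor}\label{fin}
For any $s\ge1$, the modules $H^i_{\{0\}}(Y,\hH^c)$, $i\ge0$, and $H^0_{\{0\}}(Y,\hH^{c+1})$ are regular geometric.
\end{cor}

\section{The first two degrees.}

\subsection{Reminders.}

All sheaves are restricted to $Y$. Put $K^k=\Ker(df\wedge:\Omega^k\to\Omega^{k+1})$, $I^k=df\wedge\Omega^{k-1}$, $M^k=K^k/I^k$ and $\cH^k=\cH^k(K^\bullet,d)$. Let $J$ be the Jacobian ideal. From now on $k\ge2$.

\paragraph{R.1.} Let $\cG^k$ be the $k$-th cohomology sheaf of the Gauss--Manin complex
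$$(\Omega^\bullet[\lambda],\ D=d-\lambda\,df\wedge).$$
The following facts are in [BS.07, 1.3, 1.4, 2.3 with its proof, and 2.5]. We shrink $X$ when necessary.
\begin{itemize}
\item[(i)] $\lambda$ is bijective on $\cG^k$. With $b=\lambda^{-1}$, the map $\cH^k\to\cG^k$ commutes with $a$ and $b$, and $\cG^k\simeq\C\{\!\{b\}\!\}[b^{-1}]\otimes_\C\Psi^{k-1}$. Here $\C\{\!\{b\}\!\}$ is the ring of microdifferential operators of order $\le0$ with constant coefficients.
\item[(ii)] The kernel $\cT^k$ of this map is both the $a$-torsion and the $b$-torsion of $\cH^k$. It is killed by $a^m$ and $b^m$ for some $m$.
\item[(iii)] Its image $\cL^k$ has finite free stalks over $\C\{a\}$, and $V^\alpha\cG^k\subset\cL^k\subset V^{>-1}\cG^k$ for $\alpha\gg0$, where $V$ is the rational Kashiwara--Malgrange filtration. In particular $\cG^k=\bigcup_j b^{-j}\cL^k$.
\item[(iv)] For an embedded resolution $\pi$ of $Y$, the cohomology sheaves of $R\pi_*K^\bullet_{f\circ\pi}$ are constructible sheaves of finite $\C\{a\}$-modules. Those of the cone of $K^\bullet\to R\pi_*K^\bullet_{f\circ\pi}$ are killed by a power of $a$.
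\end{itemize}

\paragraph{R.2.} By the Poincar\'e lemma, $[d\xi]\mapsto[df\wedge\xi]$ is an isomorphism $\cH^k\to\cH^k(I^\bullet,d)$. As in [B.08, \S2], this gives the exact sequence
\begin{equation}\label{les}
\cH^{k-1}(M^\bullet)\to\cH^k\xrightarrow{b}\cH^k\to\cH^k(M^\bullet)\to\cH^{k+1}\xrightarrow{b}\cH^{k+1}.
\end{equation}

\paragraph{R.3.} At $x\in S$ the ideal $J_x$ contains a regular sequence $y_1,\dots,y_c$. By [BH.93, th.~1.6.16], $M^j=0$ for $j<c$, and $M^c_x$ embeds in the unmixed module $\cO_x/(y_1,\dots,y_c)$. So the support of a local section of $M^c$ is empty or is an analytic subset of $S$ of pure dimension $s$.

\medskip
We now pass to the completed sheaves.

\begin{lemma}\label{compl}
We have $\hH^k=\C[[a]]\otimes_{\C\{a\}}\cH^k$. Hence $\cH^k\subset\hH^k$, and there is an exact sequence
$$0\to\cT^k\to\hH^k\to\hL^k\to0,\qquad \hL^k=\C[[a]]\otimes_{\C\{a\}}\cL^k .$$
The stalks of $\hL^k$ are geometric $(a,b)$-modules. In particular $\cT^k$ is the $b$-torsion of $\hH^k$.
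\end{lemma}

\begin{proof}
For a bounded complex $\cF$ of sheaves of $\C\{a\}$-modules on $Y$, consider the natural map
$$\C[[a]]\otimes\cF\longrightarrow R\varprojlim_j\,\bigl(\cF\otimes^L\C\{a\}/a^j\bigr).$$
It is an isomorphism for a sheaf killed by a power of $a$. It is also one for a constructible sheaf of finite modules: $R\Gamma(U,\cdot)$ commutes with $R\varprojlim$, and each point $x$ has a basis of neighbourhoods $U$ with $R\Gamma(U,\cF)=\cF_x$. By R.1(iv) it is therefore an isomorphism for $K^\bullet$. The $K^i$ are coherent and without $f$-torsion, so by Cartan's theorem B the target is $\varprojlim K^\bullet/f^jK^\bullet$. This is $\hat K^\bullet$, because completion is exact on coherent sheaves. Faithful flatness gives the inclusion and the exact sequence.

On $V^{>-1}\cG^k_x$ the $a$-adic and $b$-adic filtrations coincide. Its completion $E$ satisfies $aE=bE$, and $b^{-1}a$ has its eigenvalues on $E/bE$ in $\mathbb Q\cap(0,1]$. By R.1(iii), $\hL^k_x$ is thus a geometric $(a,b)$-module for the continuous extension $b'$ of $b|_{\cL^k_x}$.

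It remains to see that $b'=b$. Both satisfy $\varphi(a)b=b(\varphi(a)+\varphi'(a)b)$ for $\varphi\in\C[[a]]$. Given $y\in\hL^k_x$, write $b'y=\sum\varphi_i(a)b\omega_i$ with $\omega_i\in\cL^k_x$. As $b'$ is injective, $y=\sum(\varphi_i(a)+\varphi_i'(a)b)\omega_i$. Hence $by=b'y$.
\end{proof}

\subsection{Sheaves with analytic continuation.}

Property (PA) makes sense for any sheaf of vector spaces on a manifold. It says that every local section has open support, so it is a local property. Locally constant sheaves have it.

\begin{lemma}\label{PA}
\begin{enumerate}
\item {\rm(PA)} is stable under subsheaves, extensions and increasing unions.
\item A morphism $\varphi$ from a locally constant sheaf to a sheaf satisfying {\rm(PA)} has locally constant kernel, and its cokernel satisfies {\rm(PA)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Subsheaves are clear, and unions follow from locality. A section of an extension over a connected set, having one zero germ, vanishes in the quotient. It then lies in the subsheaf, and so vanishes.

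For 2, work on a connected open set where the source is constant. A constant section killed by $\varphi$ at one point is killed everywhere, so the kernel is constant. After shrinking, a given section of the cokernel lifts to a section $\sigma$. If it vanishes at one point, then $\sigma-\varphi(\gamma)$ has a zero germ for some constant section $\gamma$. Hence $\sigma=\varphi(\gamma)$.
\end{proof}

\begin{lemma}\label{Mc}
$M^c$ satisfies {\rm(PA)} on each stratum of a complex analytic Whitney stratification of $S$.
\end{lemma}

\begin{proof}
A section over a stratum extends locally to a section $\sigma$ over an open set $U\subset X$. The connected components of the traces of the strata on $U$ form a locally finite partition satisfying the frontier condition [Ma.12, cor.~10.5]. By R.3, the support of $\sigma$ is the closure of a union of $s$-dimensional pieces of this partition. It is therefore a union of pieces, and meets each stratum in an open set.
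\end{proof}

\subsection{Proof of Theorem \ref{A} and of Corollary \ref{fin}.}

Put $\mathcal N=\Ker(d:M^c\to M^{c+1})$. By \eqref{les} and R.3 we have the exact sequence
\begin{equation}\label{four}
0\to\cH^c\xrightarrow{b}\cH^c\to\mathcal N\to\Ker(b\,|\,\cH^{c+1})\to0 .
\end{equation}
In particular $\cH^c=\cL^c$. Restrict all sheaves to a stratum of an adapted stratification. The $\cG^k$ become locally constant by R.1(i), and $\mathcal N$ satisfies (PA) by Lemma~\ref{Mc}.

The sheaf $\cG^c/\cH^c$ is the increasing union of the $b^{-j}\cH^c/\cH^c$. These are iterated extensions of $\cH^c/b\cH^c\subset\mathcal N$, so $\cG^c/\cH^c$ satisfies (PA). By Lemma~\ref{PA}, the kernel $\cH^c$ of $\cG^c\to\cG^c/\cH^c$ is locally constant. Lemma~\ref{compl} now gives assertion 1.

Apply Lemma~\ref{PA} to $\cH^c\to\mathcal N$. By \eqref{four}, $\Ker(b\,|\,\cH^{c+1})$ satisfies (PA). So does $\cT^{c+1}=\Ker b^m$, since $b^j$ embeds $\Ker b^{j+1}/\Ker b^j$ in $\Ker b$. Finally $\hL^{c+1}$ is a subsheaf of the locally constant sheaf $\C[[a]]\otimes_{\C\{a\}}\cG^{c+1}$. Hence the extension $\hH^{c+1}$ satisfies (PA). This proves Theorem~\ref{A}.

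For the corollary, use a triangulation compatible with the strata and with $\{0\}$. It computes $H^\bullet_{\{0\}}(\hH^c)$ by a finite $(a,b)$-linear complex of finite sums of stalks. These groups are thus subquotients of geometric $(a,b)$-modules, and so are regular geometric.

In the same way $H^1_{\{0\}}(\cH^c/b\cH^c)$ is finite dimensional. It contains $H^0_{\{0\}}(\Ker(b\,|\,\cH^{c+1}))$ by \eqref{four}, because $H^0_{\{0\}}(\mathcal N)=0$ by R.3. So $H^0_{\{0\}}(\cT^{c+1})$ is finite dimensional. The quotient of $H^0_{\{0\}}(\hH^{c+1})$ by this submodule embeds in the geometric module $\hL^{c+1}_0$. \qed

\section{All degrees at the general points of $S$.}

\subsection{Generic solvability of linear systems.}

The next lemma belongs to the classical Riquier--Janet theory. We use Riquier's theorem in the following form [Ri.50, ch.~VIII]. Order the derivatives $\partial^\alpha y_i$ lexicographically by $(|\alpha|,i,\alpha)$. Consider a finite linear system with holomorphic coefficients and right-hand sides, which expresses certain distinct derivatives in terms of lower ones. If it is passive, meaning that all its integrability conditions reduce to zero, then it has a holomorphic solution near every point.

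\begin{lemma}\label{riq}
Let $P$ be a matrix of differential operators with meromorphic coefficients near the origin of $\C^r$. On a neighbourhood of the origin, outside a hypersurface, the cokernel sheaf of $P$ acting on holomorphic functions satisfies {\rm(PA)}.
\end{lemma}

\begin{proof}
Work in the ring of differential operators over the field of meromorphic germs. Let the rows of $P'$ form a reduced monic Gr\"obner basis, for the order above, of the left module generated by the rows of $P$. Write $P'=AP$ and $P=BP'$. The reductions to zero of the S-pairs give a matrix $W$ with $WP'=0$. Remove the poles of all the coefficients of these matrices.

The equation $Py=\gamma$ is equivalent to $P'y=A\gamma$ together with $(1-BA)\gamma=0$. The integrability conditions of $P'y=A\gamma$ reduce to $WA\gamma=0$. By Riquier's theorem the image sheaf of $P$ is the kernel of $\gamma\mapsto((1-BA)\gamma,\,WA\gamma)$. So the cokernel embeds in a finite sum of copies of $\cO$.
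\end{proof}

\subsection{Proof of Theorem \ref{B}.}

First remove a nowhere dense analytic subset so that $S$ becomes smooth and the $\Psi^j$ locally constant. On a component of codimension $c_1$, only $\Psi^{c_1-1}$ can be nonzero, by perversity of the vanishing cycles. So $\hL^k=0$ there for $k\ne c_1$, and Theorem~\ref{A}, applied at the points of this component, treats $k=c_1$. This proves (LS). By Lemmas \ref{compl} and \ref{PA} it remains to prove (PA) for $\cT^k$.

\paragraph{Step 1.} \emph{There is $p$ such that every closed germ in $K^k\cap J^p\Omega^k$ has its class in $b^m\cH^k$.}

The ideal $J$ kills the Koszul cohomology $M^k$. By Artin--Rees, for each $j$ there is $j'$ such that
$$K^k\cap J^{j'}\Omega^k\subset J^{j+2}K^k\subset df\wedge J^{j+1}\Omega^{k-1}.$$
This holds at $0$, hence near $0$ by coherence. A closed form in the left-hand side is $df\wedge\eta$ with $d\eta\in K^k\cap J^j\Omega^k$, and its class is $b[d\eta]$. Iterate $m$ times.

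\paragraph{Step 2.} Choose $e$ such that $J$ contains the $e$-th power of the ideal of $S$. Let $S_1$ be an irreducible component of $S$, with ideal $\mathcal I$. The coherent sheaves
$$Q^j=K^j\big/\bigl(K^j\cap\mathcal I^{\,ep+n+1-j}\Omega^j\bigr)$$
are supported in $S_1$ and form a complex for $d$. At a point of $S_1$ lying on no other component, Step 1 shows that the kernel of $\cH^k\to\cH^k(Q^\bullet)$ is contained in $b^m\cH^k$. Since $\cT^k\cap b^m\cH^k=b^m\cT^k=0$, the sheaf $\cT^k$ embeds there in $Q^k/dQ^{k-1}$.

\paragraph{Step 3.} Let $r=\dim S_1$; we may assume $r\ge1$. Choose a linear projection $t:\C^{n+1}\to\C^r$ which is finite on the germ $S_1$. The sheaves $t_*Q^{k-1}$ and $t_*Q^k$ are coherent, and have sections near $0$ which form bases outside a hypersurface. The formula
$$d(\varphi\,\omega)=\varphi\,d\omega+\sum_i\frac{\partial\varphi}{\partial t_i}\,dt_i\wedge\omega$$
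shows that in these bases $d$ is a matrix of differential operators with meromorphic coefficients. By Lemma~\ref{riq}, $t_*(Q^k/dQ^{k-1})$ satisfies (PA) outside a hypersurface $H$. Enlarge $H$ so that $t|_{S_1}$ is an unramified covering over its complement. Then $Q^k/dQ^{k-1}$ is locally a summand of its direct image, so it satisfies (PA) on $S_1\setminus t^{-1}(H)$.

Removing the sets $S_1\cap t^{-1}(H)$ for all components and all degrees completes the proof. \qed

\section{Examples.}

We realize a system of differential equations inside the complex $K^\bullet$. The system reduces to multiplication of the coefficient of $u^{r-1}$ by $rv-1/r$. Its resonances $v=1/r^2$ accumulate at the origin, and this will rule out every stratification.

\subsection{The function attached to a linear system.}

Let $\Delta$ be a small bidisc about $0$ with coordinates $(u,v)$. Let $R,C,\Sigma$ be finite subsets of $\N^2=\N^2\times\{0\}\subset\N^c$ such that
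\begin{equation}\tag{$*$}
\text{if }\rho,\kappa\in\N^2\text{ and }\rho+\kappa\in\Sigma,\text{ then }\quad \rho\in R\iff\kappa\in C .
\end{equation}
Take $g_\sigma\in\cO(\Delta)$ for $\sigma\in\Sigma$, and put $g_\sigma=0$ otherwise. We consider the following system in unknown forms $\eta_\kappa$ on open subsets of $\Delta$:
\begin{equation}\tag{E}
\sum_{\kappa\in C}dg_{\rho+\kappa}\wedge\eta_\kappa=0\qquad(\rho\in R).
\end{equation}

Let $\ell$ be the maximum of $2|\nu|$ for $\nu\in R\cup C\cup\Sigma$, and fix an integer $q>2\ell+6$. Put $\mathbf e=(q-2,\dots,q-2)\in\N^c$, $N=c(q-2)$ and $\ell'=\ell+c+1$. Since $c\ge2$,
\begin{equation}\label{ineq}
N-\ell-q\ \ge\ \ell' .
\end{equation}
On $\Delta\times\C^c$ define
$$f=f_0+h,\qquad f_0=\sum_{i=1}^c x_i^q,\qquad h=\sum_{\sigma\in\Sigma}g_\sigma(u,v)\,x^{\mathbf e-2\sigma}.$$
Write $dx=dx_1\wedge\dots\wedge dx_c$, $\vol=du\wedge dv\wedge dx$, $\m=(x_1,\dots,x_c)$ and $J'=(x_1\partial_{x_1}f,\dots,x_c\partial_{x_c}f)$. Note that $h\in\m^{N-\ell}$.

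\begin{lemma}\label{ideal}
At each point of $\{x=0\}$, the ideal $\m^{\ell'}J'$ contains $\m^{N+c+1}$. It also contains every monomial in $x$ of degree $\ge N-\ell$ which is divisible by some $x_i^q$.
\end{lemma}

\begin{proof}
We have $x_i\partial_{x_i}f-qx_i^q\in\m^{N-\ell}$. So such a monomial, of degree $p$, lies in $\m^{p-q}J'+\m^{p-q+N-\ell}$. By \eqref{ineq} it lies in $\m^{\ell'}J'+\m^{\max(p+1,\,N+c+1)}$. Every monomial of degree $N+c+1=c(q-1)+1$ is of this kind. Nakayama's lemma gives the first assertion, and the second follows.
\end{proof}

Thus the singular locus of $f$ near the origin is $\{x=0\}$. The transversal singularities have initial form $f_0$, hence constant Milnor number.

The next lemma lifts solutions of (E) to $K^{c+1}$. Its treatment of terms of high order is inspired by [B.07, prop.~4.2.1]. Put $\mathcal V=\sum_i\m^{\ell'}x_i\partial_{x_i}$.

\begin{lemma}\label{lift}
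Let $(\eta_\kappa)$ be germs of holomorphic $1$-forms at $p\in\Delta$ satisfying {\rm(E)}. There is a germ of vector field $\xi'\in\m^{\ell'}\partial_v+\mathcal V$ at $(p,0)$, with $\dv\xi'=0$, such that
$$\theta=\sum_{\kappa\in C}\eta_\kappa\wedge x^{2\kappa}dx+\iota_{\xi'}\vol$$
satisfies $df\wedge\theta=0$. The form $\iota_{\xi'}\vol$ is closed and divisible by $du$.
\end{lemma}

\begin{proof}
Write $\eta_\kappa=\iota_{\xi_\kappa}(du\wedge dv)$ and $\xi^0=\sum x^{2\kappa}\xi_\kappa$. We need $(\xi^0+\xi')f=0$. Now
$$\xi^0f=\sum_{\kappa,\sigma}\xi_\kappa(g_\sigma)\,x^{\mathbf e-2\sigma+2\kappa}.$$
When $\kappa\le\sigma$ componentwise, $\sigma-\kappa\in R$ by $(*)$, and these terms cancel by (E). Every other term is divisible by some $x_i^q$. By Lemma~\ref{ideal} there is $\xi^1\in\mathcal V$ with $(\xi^0+\xi^1)f=0$. Its divergence has the form $\sum_{|\nu|=\ell'}x^\nu\gamma_\nu$.

For $|\nu|=\ell'$ we have $x^\nu\partial_vf\in\m^{N+c+1}$. So there is $\zeta_\nu\in\mathcal V$ with $(x^\nu\partial_v+\zeta_\nu)f=0$. Since $\dv(\varphi x^\nu x_i\partial_{x_i})=x^\nu(x_i\partial_{x_i}+\nu_i+1)\varphi$, we can write
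$$\dv\sum_\nu\varphi_\nu(x^\nu\partial_v+\zeta_\nu)=\sum_\nu x^\nu\Bigl(\partial_v\varphi_\nu+\sum_\mu P_{\nu\mu}\varphi_\mu\Bigr),$$
where the $P_{\nu\mu}$ are holomorphic operators of order $\le1$ which differentiate only in $x$. By Cauchy--Kovalevskaya we can choose the $\varphi_\nu$ so that the bracket equals $-\gamma_\nu$ for every $\nu$. Take $\xi'=\xi^1+\sum\varphi_\nu(x^\nu\partial_v+\zeta_\nu)$.
\end{proof}

We also need to go back from $K^\bullet$ to (E). Let $U\subset\Delta$ be open. A holomorphic form near $U\times\{0\}$ can be written $\omega=\sum_\nu\omega_\nu\wedge x^\nu dx+\omega'$, where the $\omega_\nu$ are forms on $U$ and $\omega'$ has degree $<c$ in the $dx_i$. Put $\tau_\kappa\omega=\omega_{2\kappa}$ for $\kappa\in C$.

\begin{lemma}\label{extr}
\begin{enumerate}
\item Each $\tau_\kappa$ extends to polynomials in $\lambda$, compatibly with restriction, so that $\tau_\kappa D=d\,\tau_\kappa$.
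\item If $df\wedge\omega=0$, then $\tau_\kappa d\omega=d\tau_\kappa\omega$, and $(\tau_\kappa\omega)_\kappa$ satisfies {\rm(E)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard device of multiplying by $e^{-\lambda h}$ to reduce to $f_0$. Let $\mu\in\{0,\dots,q-2\}^c$ and $j\in\N$. For a form $\eta$ on $U$ and $\alpha\in\N^c$, put
$$\Lambda_{\mu,j}\bigl(\eta\wedge x^{\mu+q\alpha}dx\;\lambda^{j+|\alpha|}\bigr)=\prod_{i=1}^c\Bigl(\frac{\mu_i+1}q\Bigr)_{\alpha_i}\ \eta ,$$
where $(z)_r=z(z+1)\cdots(z+r-1)$. Let $\Lambda_{\mu,j}$ vanish on all other monomials in $x$, the $dx_i$ and $\lambda$. The identity $(z)_{r+1}=(z+r)(z)_r$ and the bound $\mu_i\le q-2$ show that it kills $\eta\wedge(\partial_{x_i}-q\lambda x_i^{q-1})(x^\nu\lambda^r)\,dx$ for all $i,\nu,r$. Therefore $\Lambda_{\mu,j}\circ(d-\lambda\,df_0\wedge)=d\circ\Lambda_{\mu,j}$.

Give $x^\nu\lambda^r$ the weight $|\nu|-qr$. Then $\Lambda_{\mu,j}$ sees only the weight $|\mu|-qj$, while all terms of $\lambda h$ have weight $\ge N-\ell-q>\ell$. So $\Phi_{\mu,j}(\omega)=\Lambda_{\mu,j}(e^{-\lambda h}\omega)$ is a finite sum, and $\Phi_{\mu,j}D=d\,\Phi_{\mu,j}$.

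For $\omega$ independent of $\lambda$ we have
$$\Phi_{2\kappa,0}(\omega)=\tau_\kappa\omega,\qquad
\Phi_{\mathbf e-2\rho,1}(\omega)=-\sum_{\kappa\in C}g_{\rho+\kappa}\,\tau_\kappa\omega\quad(\rho\in R).$$
In the first formula the weight is $\le\ell$, so only the constant term of the exponential contributes. In the second it is $\le N-q<2(N-\ell-q)$, so only the term $-\lambda h$ contributes, and we use $(*)$.

The first formula proves 1. If $df\wedge\omega=0$, then $D\omega=d\omega$. The two formulas then give $d\sum g_{\rho+\kappa}\tau_\kappa\omega=\sum g_{\rho+\kappa}\,d\tau_\kappa\omega$, which is (E).
\end{proof}

\subsection{A system with infinitely many resonances.}

For integers $i,j,p$ put
$$\rho_i=(i-1,\ 161-11i),\quad \kappa_j=(13-j,\ 11j+10),\quad \sigma_p=(12+p,\ 171-11p).$$
Then $\rho_i+\kappa_j=\sigma_{i-j}$. Moreover $\rho_i\in\N^2$ exactly for $1\le i\le14$, and $\kappa_j\in\N^2$ exactly for $0\le j\le13$. Let $R$ consist of $\rho_1,\dots,\rho_{14}$ and
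$$\rho'=(41,4),\qquad\rho''=(69,1),\qquad\rho'''=(167,0).$$
Let $C$ consist of $\kappa_0,\dots,\kappa_{13}$ and
$$\kappa'=(27,2),\qquad\kappa''=(97,0).$$
The set $\Sigma$ has twelve elements. Seven are points $\sigma_p$, and their functions $g_p=g_{\sigma_p}$ are
\begin{gather*}
g_0=v,\qquad g_5=\tfrac12v^2,\qquad g_6=u,\qquad g_7=uv,\qquad g_8=-\tfrac12uv^2,\\
g_9=\tfrac12u^2(1-v),\qquad g_{14}=u^2v(1-v).
\end{gather*}
We set $g_p=0$ for all other integers $p$. The remaining five elements are
$$\begin{array}{c|ccccc}
\sigma&\rho_{14}+\kappa'&\rho'+\kappa'&\rho''+\kappa'&\rho''+\kappa''&\rho'''+\kappa''\\
&(40,9)&(68,6)&(96,3)&(166,1)&(264,0)\\ \hline
g_\sigma&w^2&v&u&uv&u
\end{array}$$
Here $w=w(u)$ is defined by $u=w-w^2$ and $w(0)=0$, so that
\begin{equation}\label{cat}
\frac{d(w^2)}{du}=(1-4u)^{-1/2}-1=\sum_{r\ge1}\binom{2r}{r}u^r .
\end{equation}

Condition $(*)$ holds. Indeed, the primed points have first coordinate $\ge27$, so none of them is $\le\sigma_p$ for $p\le14$. The only points of $R\cup C$ below an entry of the table are its two displayed summands. Here $\ell=528$, and we may take $q=1063$.

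Write $\{g,\phi\}=g_u\phi_v-g_v\phi_u$ and
$$E_i=\sum_{j=0}^{13}\{g_{i-j},\phi_j\}\qquad(1\le i\le14).$$
For closed $1$-forms $\eta_{\kappa_j}=d\phi_j$, $\eta_{\kappa'}=d\psi$, $\eta_{\kappa''}=d\chi$, the rows $\rho',\rho''',\rho''$ of (E) read $\psi_u=0$, $\chi_v=0$ and $\psi_v=u\chi_u-v\chi_v$. They are equivalent to
\begin{equation}\label{log}
d\psi=\gamma\,dv,\qquad d\chi=\gamma\,du/u\qquad\text{for a constant }\gamma .
\end{equation}
The other rows then become
\begin{equation}\label{rows}
E_1=\dots=E_{13}=0,\qquad E_{14}+\gamma\,\frac{d(w^2)}{du}=0 .
\end{equation}

\begin{lemma}\label{calc}
\begin{enumerate}
\item Let $\phi_0=\sum_{r\ge1}y_r(v)u^{r-1}$ be holomorphic near $(0,v_0)$. There are holomorphic germs $\phi_1,\dots,\phi_{13}$, vanishing on $u=0$ if $\phi_0$ does, such that $E_1=\dots=E_{13}=0$ and
$$E_{14}=\sum_{r\ge1}(rv-1/r)\,y_r\,u^r .$$
\item Let $\phi_0,\dots,\phi_{13}$ be primitives of closed holomorphic $1$-forms on $\{0<|u|<\epsilon,\ |v-v_0|<\epsilon\}$, with $E_1=\dots=E_9=0$. For $r\ge3$, the coefficient of $u^r$ in $E_{14}$ is $(rv-1/r)y_r$, where $y_r(v)$ is the coefficient of $u^{r-1}$ in $\phi_0$.
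\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le13$ the equation $E_i=0$ reads $\partial_u\phi_i=\sum_{j<i}\{g_{i-j},\phi_j\}$. For 1, take $\phi_1=\dots=\phi_4=0$ and $\phi_5=-v\phi_0$, and obtain $\phi_6,\dots,\phi_{13}$ by integrating from $u=0$. For $\phi_0=u^{r-1}y(v)$ this gives
\begin{align*}
\phi_6&=\frac{u^r}r\,y', &\phi_7&=\frac{u^r}r\bigl(vy'-(r-1)y\bigr),\\
\phi_8&=\frac{u^r}r\Bigl(-\frac{v^2}2y'+(r-1)vy\Bigr), &\phi_9&=\frac{u^{r+1}}{r+1}\Bigl((1-v)y'+\frac{r-1}2y\Bigr).
\end{align*}
The six terms of $E_{14}$ are
\begin{align*}
\{g_8,\phi_6\}&=\tfrac1r u^r\bigl(-\tfrac12v^2y''+rvy'\bigr),\\
\{g_7,\phi_7\}&=\tfrac1r u^r\bigl(v^2y''+(2-2r)vy'+r(r-1)y\bigr),\\
\{g_6,\phi_8\}&=\tfrac1r u^r\bigl(-\tfrac12v^2y''+(r-2)vy'+(r-1)y\bigr),\\
\{g_9,\phi_5\}&=u^r\bigl(-v(1-v)y'-(1-v)y-\tfrac12(r-1)vy\bigr),\\
\{g_5,\phi_9\}&=u^r\bigl(-v(1-v)y'-\tfrac12(r-1)vy\bigr),\\
\{g_{14},\phi_0\}&=u^r\bigl(2v(1-v)y'-(r-1)(1-2v)y\bigr).
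\end{align*}
The first three add up to $(r-1/r)u^ry$, and the last three to $r(v-1)u^ry$. This proves 1.

In 2, each $\phi_j$ is a Laurent series in $u$ plus a constant multiple of $\log u$. The equations $E_1=\dots=E_4=0$ say that $\phi_1,\dots,\phi_4$ depend only on $v$. Their contributions to $E_5,\dots,E_9$ are therefore independent of $u$.

For $5\le i\le9$ let $n_i$ be the degree of $g_i$ in $u$, so that $n_i+n_{14-i}=2$. For $r\ge3$, the coefficient of $u^r$ in $E_{14}$ involves only $y_r$ and the coefficients of $u^{r-1+n_i}$ in these $\phi_i$. The latter are determined by the coefficient of $u^{r-2+n_i}$ in $E_i=0$. Neither the logarithms nor $\phi_1,\dots,\phi_4$ contribute to that coefficient. So the computation above applies.
\end{proof}

\subsection{Two counterexamples with $s=2$.}

Let $f$ be the function attached to this system. Put $\Gamma=\{x=0,\ u=0\}$, with coordinate $v$. For $r\ge3$ large enough, let $p_r\in\Gamma$ be the point $v=1/r^2$. Call a holomorphic form \emph{admissible} if its pull-back to $\{u=0\}$ is zero, that is, if it lies in $u\Omega^\bullet+du\wedge\Omega^{\bullet-1}$.

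\begin{prop}\label{ex1}
The class of $\omega_r=r\,u^{r-1}x^{2\kappa_8}\,\vol$ in $\cH^{c+2}$ is nonzero at $p_r$. At every other point of $\Gamma$ we have $\omega_r=d\theta$ with $\theta\in K^{c+1}$ admissible.
\end{prop}

\begin{proof}
Let $\eta^0_{\kappa_8}=u^rdv$, and $\eta^0_\kappa=0$ otherwise. The column $\kappa_8$ occurs only in the rows $\rho_8,\rho_{13},\rho_{14}$, with functions $v$, $v^2/2$, $u$. So the left-hand side of (E) at $\eta^0$ is $u^rdu\wedge dv$ in row $\rho_{14}$, and zero in the other rows.

At a point of $\Gamma\setminus\{p_r\}$, apply Lemma~\ref{calc}(1) to $\phi_0=u^{r-1}/(rv-1/r)$. Then $\eta=\eta^0-(d\phi_0,\dots,d\phi_{13},0,0)$ is an admissible solution of (E). Its lift $\theta$ from Lemma~\ref{lift} is admissible, and $d\theta=\omega_r$.

Suppose that $\omega_r=d\theta$ at $p_r$, with $\theta\in K^{c+1}$. By Lemma~\ref{extr}, $\tau\theta$ solves (E) and $d\tau\theta=d\eta^0$. So $\eta^0-\tau\theta=(d\phi_j,d\psi,d\chi)$ for holomorphic germs $\phi_j,\psi,\chi$. Equations \eqref{log} hold, with $\gamma=0$ because $\chi$ is holomorphic. Hence $E_1=\dots=E_{13}=0$ and $E_{14}=u^r$. Lemma~\ref{calc}(2) gives $(rv-1/r)y_r=1$, which is impossible at $v=1/r^2$.
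\end{proof}

Now let $F=f\circ\beta$, where
$$\beta(u,v,z_1,\dots,z_c)=(u,v,\ uz_1,z_2,\dots,z_c).$$
We have $z_i\partial_{z_i}F=\beta^*(x_i\partial_{x_i}f)$. By Lemma~\ref{ideal}, the singular locus of $F$ near $0$ is $\{uz_1=z_2=\dots=z_c=0\}$, of codimension $c$. We identify $\Gamma$ with $\{z=0,\ u=0\}$.

\begin{prop}\label{ex2}
There is a morphism of sheaves $\res:\cH^{c+1}_F|_\Gamma\to\C_\Gamma$ with the following properties.
\begin{enumerate}
\item It kills the torsion and $a\cH_F^{c+1}$.
\item It is zero on the stalk at each $p_r$.
\item At each point $v_0\notin\{0\}\cup\{1/r^2: r\ge1\}$ of $\Gamma$, it takes the value $1$ on the class of an admissible form.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\beta$ is an isomorphism over $u\ne0$. So a germ of form at $v_0\in\Gamma$ defines a form in $(u,v,x)$ near $U\times\{0\}$, where $U=\{0<|u|<\epsilon,\ |v-v_0|<\epsilon\}$. Put
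$$\res\omega=\frac1{2\pi i}\oint\tau_{\kappa''}\omega,$$
the integral being taken on a loop around $u=0$. By Lemma~\ref{extr}(1) this defines a morphism $\cG^{c+1}_F|_\Gamma\to\C_\Gamma$, and hence one on $\cH^{c+1}_F|_\Gamma$ which kills the torsion. It kills the multiples of $a$ because $f\in\m^q$ and $q>\ell$.

Let $\omega\in K_F^{c+1}$ be a closed germ at $p_r$. Then $\tau\omega$ is a closed solution of (E) on $U$, so \eqref{log} and \eqref{rows} hold with $\gamma=\res\omega$. By \eqref{cat} and Lemma~\ref{calc}(2),
$$(rv-1/r)\,y_r+\gamma\binom{2r}r=0 .$$
Evaluating at $v=1/r^2$ gives $\gamma=0$.

For 3, put $y_r=-\binom{2r}r/(rv-1/r)$ for all $r\ge1$. The denominators are bounded away from zero near $v_0$, uniformly in $r$, so $\phi_0=\sum y_ru^{r-1}$ converges. Lemma~\ref{calc}(1) gives a closed solution $\eta=(d\phi_0,\dots,d\phi_{13},dv,du/u)$ of (E). Apply Lemma~\ref{lift} to the holomorphic solution $u\eta$, and write the lift as $\theta=\iota_\xi\vol$. Then
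$$\omega=\theta/u=\sum\eta_\kappa\wedge x^{2\kappa}dx+u^{-1}\iota_{\xi'}\vol$$
is closed and is killed by $df\wedge$. Also $\tau_{\kappa''}\omega=du/u$, since $\ell'>\ell$.

The field $\xi$ is tangent to $\{u=0\}$ and to $\{x_1=0\}$. It therefore lifts by $\beta$ to a holomorphic field $\tilde\xi$ tangent to $\{u=0\}$, with $\tilde\xi(z_1)=z_1\,\beta^*(\xi(x_1)/x_1-\xi(u)/u)$. Hence
$$\beta^*\omega=\iota_{\tilde\xi}(du\wedge dv\wedge dz_1\wedge\dots\wedge dz_c)$$
is holomorphic and admissible, and its residue is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{C}.}

Let $f_1$ and $f_2$ be obtained from $f$ and $F$ by the substitution $u=u_1\cdots u_{s-1}$. By Lemma~\ref{ideal}, their singular loci near $0$ are $\{x=0\}$ and $\{uz_1=z_2=\dots=z_c=0\}$, both of dimension $s$. The function $f_1$ is still a $\mu$-constant family. Introduce local coordinates $w_i$ by
$$u_1=w_1(1-w_1\cdots w_{s-1}),\qquad u_i=w_i\quad(i\ge2).$$
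Then $w=w_1\cdots w_{s-1}$, so $f_1$ and $f_2$ are polynomials in these coordinates. We again write $\Gamma$ for the $v$-axis.

Fix $0\le j\le s-2$ and put
$$\delta=\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_{j+1}}{u_{j+1}},$$
with $\delta=1$ if $j=0$. Since $u\delta$ and $du\wedge\delta$ are holomorphic, so is $\omega\wedge\delta$ for every admissible $\omega$.

In the other direction, use $(u,u_2,\dots,u_{s-1})$ as coordinates where $u_2\cdots u_{s-1}\ne0$. Expand a germ of form at a point of $\Gamma$ in the products of the $du_i/u_i$, $i\ge2$. Let $\ct$ be the constant term of the coefficient of $\delta$, viewed as a Laurent series in $u_2,\dots,u_{s-1}$. It is a mean value over a torus, so it is holomorphic in $u$ and the remaining variables. The map $\ct$ commutes with $d$, because $u_i\partial_{u_i}$ produces no constant term. It is also linear over the forms in the original variables. It thus induces $\C\{a\}$-linear morphisms of sheaves on $\Gamma$
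$$\ct:\cH^{k+j}_{f_1}\to\cH^k_f,\qquad \ct:\cH^{k+j}_{f_2}\to\cH^k_F,$$
and $\ct(\omega\wedge\delta)=\omega$ for admissible $\omega$.

Consider a locally finite subanalytic stratification of either singular locus near $0$. For small $\epsilon$, the real segment $\{0<v<\epsilon\}\subset\Gamma$ lies in a single stratum $Z$. Choose $r\ge3$ with $p_r$ on this segment.

By Proposition~\ref{ex1}, the section $[\omega_r\wedge\delta]$ of $\cH_{f_1}^{c+2+j}\subset\hH_{f_1}^{c+2+j}$ vanishes at every point of the segment other than $p_r$. It is nonzero at $p_r$, as one sees by applying $\ct$. Its support is therefore not open in $Z$, and (PA) fails. As $j$ varies we obtain all the degrees from $c+2$ to $c+s=n+1$.

For $f_2$ and $k=c+1+j$, Proposition~\ref{ex2} shows that $\res\circ\ct$ factors through $\cL^k/a\cL^k=\hL^k/a\hL^k$. We obtain a morphism $\hL^k|_\Gamma\to\C_\Gamma$. It is zero at $p_r$, and nonzero at all other points of the segment close to $p_r$. So $\hL^k$ is not locally constant on $Z$. As $j$ varies we obtain all the degrees from $c+1$ to $n$. \qed

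\section{References.}

\begin{itemize}
\item[{[B.07]}] Barlet, D. \textit{Sur les fonctions \`a singularit\'e de dimension 1}, arXiv:0709.0459.
\item[{[B.08]}] Barlet, D. \textit{Two finiteness theorem for $(a,b)$-modules}, arXiv:0801.4320.
\item[{[BS.07]}] Barlet, D. and Saito, M. \textit{Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities}, J. London Math. Soc. (2) 76 (2007), p.~211--224; arXiv:math/0411406.
\item[{[BH.93]}] Bruns, W. and Herzog, J. \textit{Cohen--Macaulay rings}, Cambridge University Press (1993).
\item[{[Ma.12]}] Mather, J. \textit{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012), p.~475--506.
\item[{[Ri.50]}] Ritt, J. F. \textit{Differential algebra}, Amer. Math. Soc. Colloquium Publications 33 (1950).
\item[{[Sa.22]}] Sabbah, C. \textit{Duality for Landau--Ginzburg models}, arXiv:2212.07745.
\end{itemize}

\end{document}
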